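\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Spatiality of derivations: a short proof]{A short proof of the
spatiality of derivations on the algebra of $\tau$-compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a von Neumann algebra with a faithful normal semi-finite trace
$\tau$. Ayupov and Kudaybergenov proved that a derivation on the algebra
$S_0(M,\tau)$ of $\tau$-compact operators is implemented by a
$\tau$-measurable operator whenever it is continuous in measure. We deduce
this theorem from two short lemmas. The same lemmas show that an arbitrary
derivation on $S_0(M,\tau)$ is spatial outside a central projection of finite
trace. In particular, continuity is automatic when $M$ is properly infinite.
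\end{abstract}

\maketitle

\section{Introduction}

A \emph{derivation} on an algebra $\mathcal A$ is a linear map
$D:\mathcal A\to\mathcal A$ satisfying $D(xy)=D(x)y+xD(y)$. The basic examples
are the commutators $D_a(x)=[a,x]=ax-xa$. One calls $D_a$ \emph{inner} when
$a\in\mathcal A$, and \emph{spatial} when $a$ is taken from an algebra that
contains $\mathcal A$.

By the theorem of Kadison and Sakai \cite{Kad,Sak66}, all derivations on a
$C^*$-algebra of operators are spatial. For algebras of unbounded operators
this can fail: the algebra of measurable functions on $(0,1)$ carries non-zero
derivations \cite{BCS06}. These are discontinuous in measure, which led to the
question whether continuous derivations on algebras of measurable operators
are inner. It was answered affirmatively by Ayupov and Kudaybergenov
\cite{AKfin} for finite von Neumann algebras, and by Ber, Chilin and Sukochev
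\cite{BCS} for locally measurable operators in general. Derivations with values
in certain quasi-Banach spaces of measurable operators have recently been
treated in \cite{GHXZ}.

The algebra $S_0(M,\tau)$ of $\tau$-compact operators need not contain $M$ and
requires a separate argument. The type I case was described in \cite{AAKK}. For
general $M$, Ayupov and Kudaybergenov \cite[Theorem 4.1]{AK} showed that
derivations on $S_0(M,\tau)$ which are continuous in measure are implemented
by $\tau$-measurable operators. Our purpose is to give a simpler proof of that
result.

We keep the idea, due to \cite{AKfin,BCS} and used in \cite{AK}, of finding a
large corner on which $D$ is bounded and applying the Kadison--Sakai theorem
there. The simplification lies in how the corner is found and how it is used.

To find the corner, \cite{AK} reduces to skew-hermitian derivations, orders the
partial isometries, proves that suitable chains of them converge, and estimates
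$D$ from above and from below on unitaries. We measure the size of $D(x)$ by
its distribution function. This applies directly to any derivation and any
contraction $x$, and only finite sums of operators occur (Lemma~\ref{corner}).
The maximal family in that lemma is a stripped-down version of the
$\lambda$-systems of \cite{BCS}, from which we take the device of keeping each
new projection orthogonal to the derivatives of the others.

To use the corners, \cite{AK} constructs an implementing element on each of them
as a weak$^*$ limit, corrects these elements inductively to make them
compatible, and passes to a second limit. We show that a single corner already
gives an implementing element on a large central summand, by the two-term
formula \eqref{formula}. No compatibility is then needed. The formula is the
usual one behind the Morita invariance of derivations. A special case of it,
combined with a doubling induction and with patching over the center, was used
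in \cite{AKfin} for algebras of type II$_1$.

Section 2 lists the standard facts that we use. No result of
\cite{AK,AKfin,BCS} is among them. Section 3 contains an estimate valid for all
derivations, which is needed only for the last theorem of the paper. In
Section 4 we prove the main theorem. We then show that, without continuity, a
derivation is still spatial outside a central projection of finite trace. This
includes the results of \cite{AK} on properly infinite algebras.

\section{Algebras of measurable operators}

Throughout, $M$ is a von Neumann algebra with a faithful normal semi-finite
trace $\tau$. We write $P(M)$ for its projections, $P_\tau(M)$ for those of
finite trace, and $p^\perp=\one-p$. A \emph{contraction} is an element of $M$
of norm at most $1$. The facts on measurable operators below can be found in
\cite{DPS,FK,Nel}.

For a closed densely defined operator $x$ affiliated with $M$, put
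$$
d_\lambda(x)=\tau\bigl(\chi_{(\lambda,\infty)}(|x|)\bigr),\qquad\lambda>0.
$$
The operator $x$ is \emph{$\tau$-measurable} if $d_\lambda(x)\to0$ as
$\lambda\to\infty$. The $\tau$-measurable operators form a complete metrizable
topological $*$-algebra $S(M,\tau)$ in the \emph{measure topology} $t_\tau$.
The sets $\{x:d_\lambda(x)\le\varepsilon\}$, with $\lambda,\varepsilon>0$, are
a base of neighborhoods of zero. The \emph{$\tau$-compact} operators are the
elements of the $*$-ideal
$$
S_0(M,\tau)=\{x\in S(M,\tau):d_\lambda(x)<\infty\text{ for all }\lambda>0\}.
$$
We denote its bounded part by
$$
A=M\cap S_0(M,\tau).
$$
This is a norm closed ideal of $M$, hence a $C^*$-algebra, and it contains
$P_\tau(M)$.

Let $l(x)$ and $r(x)$ be the left and right supports of $x\in S(M,\tau)$. We
use three elementary properties.
\begin{enumerate}
\item[(P1)] For $e\in P(M)$ we have $\tau(l(xe))\le\tau(e)$ and
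$\tau(r(ex))\le\tau(e)$. For any family of projections,
$\tau(\bigvee e_i)\le\sum\tau(e_i)$.
\item[(P2)] $d_\lambda(uxv)\le d_\lambda(x)$ for all contractions $u,v$.
\item[(P3)] If $e_1,\dots,e_n$ are mutually orthogonal projections and
$x_k\in e_kS(M,\tau)e_k$, then $d_\lambda(\sum x_k)=\sum d_\lambda(x_k)$.
\end{enumerate}
We also use two classical theorems.

\medskip
\noindent\textbf{Comparison theorem} \cite[Theorem V.1.8]{Tak}. \emph{For
$e,f\in P(M)$ there is a central projection $z$ with $ze\preceq zf$ and
$z^\perp f\preceq z^\perp e$.}

\medskip
\noindent\textbf{Kadison--Sakai theorem} \cite[Corollary 4.1.7]{Sak}.
\emph{If $\delta$ is a derivation on a $C^*$-algebra $B$ of operators on a
Hilbert space, then $\delta=D_c$ for some $c$ in the weak closure of $B$.}

\medskip
From now on $D$ is a derivation on $S_0(M,\tau)$. If $f,g\in P_\tau(M)$ and
$w\in S_0(M,\tau)$, then $gD(w)f=D(gw)f-D(g)wf$. Therefore
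\begin{equation}\label{local}
gw=wf=0\quad\Longrightarrow\quad gD(w)f=0.
\end{equation}

\section{Boundedness of derivations outside a projection of finite trace}

The following gliding hump argument is a variant of the one in
\cite[Theorem 3.2]{AK}. It is not used in the proof of Theorem~\ref{main}.

\begin{lem}\label{hump}
There are $\lambda>0$ and $h\in P(M)$ with $\tau(h^\perp)<\infty$ such that
$d_\lambda(eD(x)e)\le1$ for every $e\in P_\tau(M)$ with $e\le h$ and every
contraction $x\in eMe$.
\end{lem}

\begin{proof}
Suppose not. Taking successively $\lambda=n^2$ and
$h=\one-e_1-\dots-e_{n-1}$, we obtain mutually orthogonal $e_n\in P_\tau(M)$
and contractions $x_n\in e_nMe_n$ with $d_{n^2}(e_nD(x_n)e_n)>1$. By
orthogonality, $x=\sum x_n/n$ converges in norm, so $x\in A$. Applying
\eqref{local} to $w=x-x_n/n$ gives $e_nD(x)e_n=e_nD(x_n)e_n/n$. By (P2),
$d_n(D(x))>1$ for all $n$, which is impossible since $D(x)$ is
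$\tau$-measurable.
\end{proof}

\section{The main results}

\begin{thm}\label{main}
Let $M$ be a von Neumann algebra with a faithful normal semi-finite trace
$\tau$, and let $D$ be a $t_\tau$-continuous derivation on $S_0(M,\tau)$. Then
there is $a\in S(M,\tau)$ such that $D(x)=ax-xa$ for all $x\in S_0(M,\tau)$.
\end{thm}

The proof rests on two lemmas, neither of which assumes continuity. The first
turns a bound in measure into a bound in norm on a corner. For
Theorem~\ref{main} only the case $h=\one$ is needed.

\begin{lem}\label{corner}
Let $h\in P(M)$ and $\lambda,\varepsilon>0$. Suppose that
$d_\lambda(eD(x)e)\le\varepsilon$ for every $e\in P_\tau(M)$ with $e\le h$ and
every contraction $x\in eMe$. Then there is $p\in P(M)$ with
$\tau(p^\perp)\le\tau(h^\perp)+12\varepsilon$ such that
$\|pD(x)p\|\le\lambda$ for all contractions $x\in pAp$.
\end{lem}

\begin{proof}
Call a non-zero projection $e\in P_\tau(M)$ \emph{bad} if $e\le h$ and
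$$
\tau(e)\le4\,d_\lambda(eD(x)e)\quad\text{for some contraction }x\in eMe.
$$
By Zorn's lemma, choose a maximal (possibly empty) family $\{e_i\}$ of bad
projections subject to
\begin{equation}\label{orth}
e_ie_k=0,\qquad e_iD(e_k)=0\qquad(i\ne k),
\end{equation}
and let $x_i\in e_iMe_i$ be the corresponding contractions. For $i\ne k$, the
Leibniz rule and \eqref{orth} give
$$
e_iD(x_k)=e_iD(e_k)x_k=0,\qquad D(x_k)e_i=-x_ke_kD(e_i)=0.
$$
For a finite set $J$ of indices put $e_J=\sum_{k\in J}e_k$ and
$x_J=\sum_{k\in J}x_k$. Then $x_J$ is a contraction in $e_JMe_J$, and
$e_JD(x_J)e_J=\sum_{k\in J}e_kD(x_k)e_k$. By (P3),
$$
\sum_{k\in J}\tau(e_k)\le4\,d_\lambda(e_JD(x_J)e_J)\le4\varepsilon.
$$
Hence, by (P1), the projection $p$ defined by
$$
p^\perp=h^\perp\vee\bigvee_i\bigl(e_i\vee l(D(e_i)e_i)\vee r(e_iD(e_i))\bigr)
$$
satisfies $\tau(p^\perp)\le\tau(h^\perp)+12\varepsilon$.

No projection $e\le p$ is bad. Indeed, $D(e_i)=D(e_i)e_i+e_iD(e_i)$ shows that
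$pD(e_i)=D(e_i)p=0$. So a bad $e\le p$ would satisfy $ee_i=0$, $eD(e_i)=0$ and
$e_iD(e)=-D(e_i)e=0$ for all $i$, and could be added to the family.

Now let $x\in pAp$ be a contraction and let $y=pD(x)p$. Put
$$
f=\chi_{(\lambda,\infty)}(|y|),\qquad g=l(yf),\qquad
e=f\vee g\vee l(xf)\vee r(gx).
$$
Then $e\le p$, and $\tau(e)\le4\tau(f)<\infty$ by (P1) and the
$\tau$-compactness of $y$. The element $w=x-exe$ satisfies $gw=wf=0$, so
\eqref{local} yields
$$
gD(exe)f=gD(x)f=gyf=yf.
$$
Since $f,g\le e$ and $|yf|=|y|f$, it follows from (P2) that
$$
d_\lambda(eD(exe)e)\ge d_\lambda(yf)=\tau(f)\ge\tau(e)/4.
$$
As $e$ is not bad, $e=0$. Thus $f=0$, that is, $\|y\|\le\lambda$.
\end{proof}

The second lemma passes from a corner to a central summand.

\begin{lem}\label{extend}
Let $p\in P(M)$ satisfy $\tau(p^\perp)<\infty$, and suppose that $pD(x)p\in M$
for all $x\in pAp$. Then there are a central projection $z$ with
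$\tau(z^\perp)\le2\tau(p^\perp)$ and an element $a\in S(M,\tau)$ such that
$zD(x)=z[a,x]$ for all $x\in S_0(M,\tau)$.
\end{lem}

\begin{proof}
The map $t\mapsto pD(t)p$ is a derivation on the $C^*$-algebra $pAp$. By the
Kadison--Sakai theorem there is $c\in pMp$ with
\begin{equation}\label{sakai}
pD(t)p=ct-tc,\qquad t\in pAp.
\end{equation}
Choose a central projection $z$ with $zp^\perp\preceq zp$ and
$z^\perp p\preceq z^\perp p^\perp$. The second relation gives
$\tau(z^\perp)\le2\tau(p^\perp)$. The first gives a partial isometry $v_2$ with
$v_2v_2^*=zp^\perp$ and $v_2^*v_2\le p$. With $v_1=zp$ we have
$$
v_ip=v_i,\qquad v_1v_1^*+v_2v_2^*=z.
$$
Extend $D$ to a derivation on $S_0(M,\tau)+\mathbb C\one$ by $D(\one)=0$. This
algebra contains $z$, $v_1$ and $v_2$, because $z^\perp$ and $p^\perp$ have
finite trace. From $D(z)=2zD(z)$ we get $D(z)=0$. Define
\begin{equation}\label{formula}
a=\sum_{i=1}^2\bigl(D(v_i)+v_ic\bigr)v_i^*\in S(M,\tau).
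\end{equation}

If $y\in Ap$, then $zy=\sum_iv_i(v_i^*y)$ with $v_i^*y\in pAp$. By the Leibniz
rule and \eqref{sakai},
$$
zD(y)p=D(zy)p=\sum_{i=1}^2\bigl(D(v_i)v_i^*y+v_i(cv_i^*y-v_i^*yc)\bigr)
=ay-zyc.
$$
For $y=xv_j$ with $x\in A$, this reads
$$
axv_j=zD(x)v_j+zx\bigl(D(v_j)p+v_jc\bigr).
$$
Multiplying on the right by $v_j^*=pv_j^*$ and summing over $j$, we obtain
$zax=zD(x)+zxa$. So the derivation $\Delta=z(D-D_a)$ vanishes on $A$.

Finally, let $x\in S_0(M,\tau)$ and $q_n=\chi_{(n,\infty)}(|x|)$. Both $q_n$
and $x-xq_n$ lie in $A$, whence $\Delta(x)=\Delta(xq_n)=\Delta(x)q_n$. Since
$q_n\downarrow0$, we conclude that $\Delta(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $n\in\mathbb N$. Every $t_\tau$-neighborhood of zero contains a norm ball
of $M$. By continuity there is thus $\lambda>0$ such that
$d_\lambda(D(x))=d_1(D(x/\lambda))\le1/n$ for all contractions $x\in A$. By
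(P2), Lemma~\ref{corner} applies with $h=\one$ and $\varepsilon=1/n$.
Lemma~\ref{extend} then provides a central projection $z_n$ and an element
$a_n\in S(M,\tau)$ with
$$
\tau(z_n^\perp)\le24/n,\qquad z_nD(x)=z_n[a_n,x]\quad(x\in S_0(M,\tau)).
$$
The central projections $f_n=z_nz_1^\perp\cdots z_{n-1}^\perp$ are mutually
orthogonal, and $\sum_{k\le n}f_k\ge z_n$. Hence $\sum f_n=\one$. For $m>n$ the
support of $\sum_{n<k\le m}f_ka_k$ lies under $z_n^\perp$, so the series
$a=\sum f_ka_k$ is Cauchy in measure and converges in $S(M,\tau)$. We have
$f_nD(x)=f_n[a_n,x]=f_n[a,x]$ for every $n$, and therefore $D(x)=[a,x]$.
\end{proof}

Using Lemma~\ref{hump} in place of continuity gives the following statement.
Its second assertion is \cite[Theorems 3.2 and 4.9]{AK}.

\begin{thm}\label{general}
For any derivation $D$ on $S_0(M,\tau)$ there are a central projection $z$ with
$\tau(z^\perp)<\infty$ and an element $a\in S(M,\tau)$ such that $zD=zD_a$. If
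$M$ is properly infinite, then $D=D_a$, and in particular $D$ is
$t_\tau$-continuous.
\end{thm}

\begin{proof}
Apply Lemma~\ref{corner} with $\varepsilon=1$ and with $h,\lambda$ from
Lemma~\ref{hump}, and then apply Lemma~\ref{extend}. A properly infinite
algebra has no non-zero finite central projections, so in that case $z=\one$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAKK} S. Albeverio, Sh. A. Ayupov, K. K. Kudaybergenov,
T. S. Kalandarov, \emph{Complete description of derivations on $\tau$-compact
operators for type I von Neumann algebras}, arXiv:0807.4316.

\bibitem{AKfin} Sh. Ayupov, K. Kudaybergenov, \emph{Innerness of continuous
derivations on algebras of measurable operators affiliated with finite von
Neumann algebras}, arXiv:1306.0251.

\bibitem{AK} Sh. Ayupov, K. Kudaybergenov, \emph{Spatiality of derivations on
the algebra of $\tau$-compact operators}, arXiv:1307.5365.

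\bibitem{BCS06} A. F. Ber, V. I. Chilin, F. A. Sukochev, \emph{Non-trivial
derivations on commutative regular algebras}, Extracta Math. \textbf{21}
(2006), 107--147.

\bibitem{BCS} A. F. Ber, V. I. Chilin, F. A. Sukochev, \emph{Innerness of
continuous derivations on algebras of locally measurable operators},
arXiv:1302.4883.

\bibitem{DPS} P. G. Dodds, B. de Pagter, F. A. Sukochev, \emph{Noncommutative
Integration and Operator Theory}, Progress in Mathematics 349, Birkh\"auser,
2023.

\bibitem{FK} T. Fack, H. Kosaki, \emph{Generalized $s$-numbers of
$\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{GHXZ} Y. Gao, J. Huang, R. Xu, Y. Zhu, \emph{Derivations with values
into Haagerup $L_p$-spaces and noncommutative weak $L_p$-spaces,
$0<p<\infty$}, arXiv:2612.02540.

\bibitem{Kad} R. V. Kadison, \emph{Derivations of operator algebras}, Ann. of
Math. \textbf{83} (1966), 280--293.

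\bibitem{Nel} E. Nelson, \emph{Notes on non-commutative integration}, J. Funct.
Anal. \textbf{15} (1974), 103--116.

\bibitem{Sak66} S. Sakai, \emph{Derivations of $W^*$-algebras}, Ann. of Math.
\textbf{83} (1966), 273--279.

\bibitem{Sak} S. Sakai, \emph{$C^*$-Algebras and $W^*$-Algebras}, Springer,
1971.

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer,
1979.

\end{thebibliography}

\end{document}
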